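# Integrable Flows for Starlike Curves with a Cubic Weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace the volume form of centroaffine $\mathbb R^3$ by $d^3\gamma/w(\gamma)$ and study the Hamiltonian flow of centroaffine length on starlike curves. Apart from one degenerate case, this flow conserves a corrected total curvature exactly when $w^2$ is a nonzero constant plus a cubic form. For every such weight we construct an infinite hierarchy of commuting local Hamiltonian flows, with a Lax pair built from determinantal representations of the cubic. The zero cubic gives the Boussinesq hierarchy of Calini, Ivey and Marí Beffa. Half of the flows restrict to curves on a cubic surface, where they deform the Sawada–Kotera hierarchy.

*Key words:* integrable curve evolutions; centroaffine geometry; Boussinesq hierarchy; plane cubics; Krichever–Novikov equation

## 1 Introduction

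### 1.1 Hamiltonian evolutions of space curves

A volume form on $\mathbb R^3$ induces a closed 2-form on the space of loops [13]. For this form, Euclidean length generates the localized induction equation, whose hierarchy was described by Langer and Perline [12].

Calini, Ivey and Marí Beffa [6] found the centroaffine counterpart. Write $|\cdot,\cdot,\cdot|$ for the determinant. A curve is *starlike* if $|\gamma,\gamma',\gamma''|\neq0$, and its arclength parameter $x$ satisfies
$$|\gamma,\gamma',\gamma''|=1,\qquad \gamma'''=\tau\gamma+k\gamma'. \tag{1.1}$$
(In [6], $\tau=p_0$ and $k=p_1=k_1$.) They showed that length generates the flow $\gamma_t=\gamma''-\frac23k\gamma$. They placed it in a hierarchy of Hamiltonian curve flows inducing the Boussinesq hierarchy, in which the next conserved functional is the total curvature $\oint k\,dx$.

Terng and Wu [18] extended the hierarchy and its Hamiltonian structures to $\mathbb R^n$. Fujioka and Kurose [10] found higher pre-symplectic forms in the plane, and Nijhoff, Peng, Zhang and Zhang [15] developed the projective formulation and its discretization. In all these works the flows are invariant under the full unimodular group, and the spectral parameter is rational.

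### 1.2 The Krichever–Novikov equation and its analogue in $\mathbb R^3$

In the plane there is a larger family. Pinkall's flow [16] is the Schwarzian KdV equation in homogeneous coordinates [5]. The Krichever–Novikov equation [11] deforms the latter by an arbitrary binary quartic, and its spectral parameter is elliptic. We show that ternary cubics play this role in $\mathbb R^3$.

Let $w$ be a smooth positive function on a connected open set $\mathcal O\subset\mathbb R^3\setminus\{0\}$, and put
$$\omega(X,Y)=\oint\frac{|X,\gamma',Y|}{w(\gamma)}\,dx .$$
The Hamiltonian flow of length is now
$$\gamma_t=w\left(\gamma''-\tfrac23k\gamma\right)-\tfrac13w'\gamma',\qquad w'=\tfrac{d}{dx}w(\gamma). \tag{1.2}$$

**Theorem 1.1.**

(a) *The flow (1.2) conserves a functional $\oint\big(k+\frac12G(\gamma',\gamma')\big)dx$, for some smooth field $G$ of symmetric bilinear forms on $\mathcal O$, if and only if either $w^2=a+C$ with $a\ne0$ constant and $C$ a cubic form, or $w^2$ is the cube of a linear form.*

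(b) *Let $w^2=a+C$ with $a\neq0$. Then length and the functional in (a) begin an infinite sequence of linearly independent local functionals. These have real, local, non-stretching Hamiltonian vector fields that commute pairwise. Each flow has a zero-curvature representation, whose spectral parameter lies on the plane curve $C=0$ when that curve is smooth. For the zero cubic this is the hierarchy of [6].*

(c) *If $C$ is not zero, half of these flows extend to starlike curves on the surface $a+C=0$ and are tangent to it. Their restrictions are linearly independent modulo reparametrization.*

Thus the hierarchy of [6] is one member of a ten-parameter family on the same phase space. Within the class (1.2), the survival of total curvature determines this family, up to the degenerate case in (a).

Several ingredients are known. We use formal dressing as in Drinfeld and Sokolov [9], Belavin's elliptic $r$-matrix [2] with the associated splitting of a loop algebra [17], and Moore matrices [4]. Lax matrices with a rank one residue of nonzero trace give the Landau–Lifshitz models of [1]; our residue is nilpotent. Ben-Zvi and Frenkel [3] construct commuting flows abstractly from bundles on any curve. Mokhov [14] obtained a Boussinesq-type system from rank three commuting operators of genus one. We expect it to be related to (1.2), but we do not prove or use this. To our knowledge the flows (1.2) with cubic weight, and the statements of Theorem 1.1, are new.

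### 1.3 Organization of the paper

Section 2 derives (1.2), and Section 3 proves part (a). Section 4 constructs the Lax matrix for an arbitrary cubic, singular or not. Section 5 builds the hierarchy and proves parts (b) and (c).

## 2 Weighted centroaffine curve flows

### 2.1 Invariants and variations

A *local function* depends on $\gamma$ and finitely many $x$-derivatives. We write $f\equiv g$ if $f-g$ is the $x$-derivative of a local function. Identities between integrals over closed curves are meant in this sense, and $\oint\rho\,dx$ is *conserved* if $\rho_t\equiv0$.

Under a variation $X=r_0\gamma+r_1\gamma'+r_2\gamma''$,
$$\delta|\gamma,\gamma',\gamma''|=3r_0+3r_1'+r_2''+2kr_2 .$$
The variation is *non-stretching* if this vanishes. By [6, Section 3.2], the length $L$ satisfies
$$dL[X]=\oint\left(r_0+\tfrac23kr_2\right)dx$$
for every $X$. For non-stretching $X$ we also have
$$\delta k\equiv-kr_0+\left(\tfrac23k''-\tau'-\tfrac23k^2\right)r_2. \tag{2.1}$$

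### 2.2 The length flow

A field $X$ is *Hamiltonian* for $H$ if $dH[Y]=\omega(Y,X)$ for all variations $Y$, stretching or not. This determines $X$ up to a multiple of $\gamma'$. If $X$ is also non-stretching, that multiple is constant.

In components, $\omega(X,\tilde X)=\oint(r_0\tilde r_2-\tilde r_0r_2)\,w^{-1}dx$. So the Hamiltonian field of $L$ has $r_2=w$ and $r_0=-\frac23kw$. The non-stretching condition then gives $r_1=-\frac13w'$, which is (1.2). By (2.1), under this flow
$$k_t\equiv\tau w'+\tfrac23kw''. \tag{2.2}$$

## 3 Conservation of total curvature

In this section $\partial_y$, or a subscript $y$, denotes the derivative with respect to $\gamma$ in a constant direction $y$. We put $E=\gamma\cdot\nabla$. Applied to $G$, these operators differentiate only its coefficients.

### 3.1 The conservation conditions

Let $\rho=k+\frac12G(\gamma',\gamma')$, and let $X$ be the right-hand side of (1.2). By (2.2),
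$$\rho_t\equiv\tau w'+\tfrac23kw''-G(\gamma'',X)-(\partial_{\gamma'}G)(\gamma',X)+\tfrac12(\partial_XG)(\gamma',\gamma').$$
Put $\beta(y)=\frac16w(\partial_yG)(y,y)+\frac49w_yG(y,y)$, and add the $x$-derivative of $wG(\gamma',\gamma'')-\beta(\gamma')$. The result is
$$\rho_t\equiv\tau\,\alpha(\gamma')+k\left(\tfrac23\alpha(\gamma'')+q(\gamma')\right)+J(\gamma',\gamma'')+Q(\gamma'), \tag{3.1}$$
where
$$\begin{aligned}
\alpha(y)&=w_y+wG(\gamma,y),\\
q(y)&=\tfrac23w_{yy}+\tfrac23w(\partial_yG)(y,\gamma)-\tfrac13w(EG)(y,y)+wG(y,y),\\
J(y,n)&=\tfrac13w\big[(\partial_nG)(y,y)-(\partial_yG)(y,n)\big]+\tfrac49\big[w_yG(y,n)-w_nG(y,y)\big],\\
Q(y)&=-\tfrac16w(\partial_y^2G)(y,y)-\tfrac49\partial_y\big(w_yG(y,y)\big).
\end{aligned}$$

**Lemma 3.1.** *If $\rho_t\equiv0$, then $\alpha=0$, $q=0$, $J(y,\gamma)=0$ and $Q=0$.*

*Proof.* Suppose that the right-hand side of (3.1) equals $f'$. It contains no derivatives of $k$ or $\tau$, so $f$ depends only on the unimodular frame $(\gamma,\gamma',\gamma'')$. On such functions $d/dx=\mathsf D+\tau\mathsf S+k\mathsf T$, where $\mathsf D=\mathsf D_1+\mathsf D_2$ and
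$$\mathsf D_1=\gamma'\cdot\frac{\partial}{\partial\gamma},\quad \mathsf D_2=\gamma''\cdot\frac{\partial}{\partial\gamma'},\quad \mathsf S=\gamma\cdot\frac{\partial}{\partial\gamma''},\quad \mathsf T=\gamma'\cdot\frac{\partial}{\partial\gamma''}.$$
All four fields preserve the determinant. Comparing coefficients gives
$$\mathsf Sf=\alpha(\gamma'),\qquad \mathsf Tf=\tfrac23\alpha(\gamma'')+q(\gamma'),\qquad \mathsf Df=J+Q.$$

Let $\mathsf H=[\mathsf T,\mathsf D]=\gamma'\cdot\partial/\partial\gamma'-\gamma''\cdot\partial/\partial\gamma''$. A function of degree $i$ in $\gamma'$ and degree $j$ in $\gamma''$ has $\mathsf H$-eigenvalue $i-j$. Since $J(y,y)=0$, we have $\mathsf Hf=-\mathsf{DT}f$. The relation $[\mathsf H,\mathsf T]=2\mathsf T$ then gives $2\mathsf Tf=2\mathsf{HT}f+\mathsf{DT}^2f$, that is,
$$\alpha(\gamma'')=q(\gamma')+\tfrac13(\partial_{\gamma'}\alpha)(\gamma').$$
The two sides have eigenvalues $-1$ and $2$, so both vanish. Hence $\alpha=q=0$ and $\mathsf Sf=\mathsf Tf=\mathsf Hf=0$.

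Next let $\mathsf R=[\mathsf S,\mathsf D]+\mathsf T=\gamma\cdot\partial/\partial\gamma'$. Then $\mathsf Rf=J(\gamma',\gamma)$, which has eigenvalue $2$. But $[\mathsf H,\mathsf R]=-\mathsf R$, so it also has eigenvalue $-1$, and it vanishes.

Finally, $\mathsf D_1f$, $\mathsf D_2f$, $J(\gamma',\gamma'')$ and $Q(\gamma')$ have eigenvalues $1,-2,1,4$. So $\mathsf Df=J+Q$ forces $Q=0$. ∎

### 3.2 Determination of the weight

*Proof of Theorem 1.1(a).* Let $\ell=\log w$. The equation $\alpha=0$ says that $G(\gamma,y)=-\ell_y$. Differentiating it gives
$$(\partial_yG)(\gamma,y)=-\ell_{yy}-G(y,y),\qquad (EG)(\gamma,y)=2\ell_y-(E\ell)_y .$$
So the equations $\alpha=q=0$ are equivalent to
$$G(\gamma,\cdot)=-d\ell,\qquad EG=G+2\,d\ell\otimes d\ell. \tag{3.2}$$

Assume that $\rho$ is conserved. Evaluating the second equation on $(\gamma,y)$ gives $d(E\ell)=(3-2E\ell)\,d\ell$. Hence $w^2(3-2E\ell)$ is a constant $3a$, or equivalently
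$$E(w^2)=3(w^2-a). \tag{3.3}$$
These relations give
$$3w^{-1}J(y,\gamma)=2aw^{-2}G(y,y)+\ell_{yy}+\tfrac23\ell_y^2 .$$
By Lemma 3.1,
$$a\,G(y,y)=\tfrac16w_y^2-\tfrac12ww_{yy}. \tag{3.4}$$

If $a=0$, this says that $w^{2/3}$ has zero Hessian, and (3.3) makes it linear. If $a\neq0$, substituting (3.4) into $Q$ gives
$$24a\,Q(y)=2w\left(ww_{yyyy}+4w_yw_{yyy}+3w_{yy}^2\right)=w\,\partial_y^4(w^2).$$
So $w^2$ is a polynomial of degree at most three. By (3.3), $w^2-a$ is a cubic form.

Conversely, let $W=w^2=a+C$ with $a\ne0$, and define $G$ by (3.4). Then
$$aG=\frac{dW\otimes dW}{6W}-\frac14\nabla^2W,$$
and (3.2) follows from the homogeneity of $C$. The last formula for $Q$ shows that $Q=0$. With $\Delta=w_yw_{yn}-w_nw_{yy}$, the two brackets in $J$ equal $2\Delta/(3a)$ and $-w\Delta/(2a)$, so $J=0$. By (3.1), $\rho$ is conserved.

If $w^2=l^3$ with $l$ linear, take $G=-\frac32l^{-2}\,dl\otimes dl$. Then (3.2) holds, both brackets in $J$ vanish, and the two terms of $Q$ are $\pm\frac32l^{-5/2}l_y^4$. ∎

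## 4 Lax representation

### 4.1 The phase space of a cubic weight

From now on $a\ne0$. We divide $w$ by $\sqrt a$ and rename the cubic, so that
$$w^2=1+4C(\gamma).$$
The cubic $C$ is real. The new $w$ is imaginary if $a<0$, and we restore reality in Section 5.3. We also write $C$ for the symmetric trilinear form with $C(\gamma,\gamma,\gamma)=C(\gamma)$.

Put $p=2/(1+w)$. We regard our curves as lying on the threefold
$$\mathcal N=\{(\gamma,p):\ \gamma\ne0,\ \ p+C(\gamma)p^2=1\},\qquad w=1+2pC .$$
It is smooth, also where $w=0$. The functions constructed below are polynomials in $\gamma$, $p$, $p^{-1}$ and their $x$-derivatives.

Let $\mathfrak g=\mathfrak{sl}(3,\mathbb C)$, write $v\otimes\eta=v\eta^{\rm T}$, and set
$$\xi=p\,\gamma\times\gamma',\qquad \mu=\gamma\otimes\xi\in\mathfrak g .$$
The 1-form $\mu\,dx$ does not depend on the parametrization.

The defining equation of $\mathcal N$ gives $3p+Ep=3/w$. So the 2-form $p|\gamma,\cdot,\cdot|$ has exterior derivative $3\,d^3\gamma/w$. Computing the exterior derivative of the 1-form $Y\mapsto\oint\xi\cdot Y\,dx$ in two ways, we get
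$$3\omega(Y,X)=\oint\left(\delta_Y\xi\cdot X-\delta_X\xi\cdot Y\right)dx. \tag{4.1}$$

**Remark 4.1.** For real $p$, the substitution $\hat\gamma=p^{1/3}\gamma$ turns $\omega$ into the unweighted form of [6]. It turns $L$ into $\oint(1+C(\hat\gamma))^{1/3}d\hat s$, where $\hat s$ is the arclength of $\hat\gamma$. So one may equally keep the 2-form and deform the Hamiltonian.

### 4.2 Determinantal representations

For a cubic form $F$, let $F_\gamma$ be the symmetric matrix of $F(\gamma,\cdot,\cdot)$. Let $K_\gamma v=\gamma\times v$. The matrix $M(\gamma)=K_\gamma+F_\gamma$ is linear in $\gamma$, and
$$\det M(\gamma)=F(\gamma)+\det F_\gamma,\qquad \operatorname{adj}M(\gamma)=\gamma\otimes\gamma-K_{F_\gamma\gamma}+\operatorname{adj}F_\gamma. \tag{4.2}$$
The equation $\det M(\gamma)=zC(\gamma)$ therefore has a unique formal solution $F=zC+O(z^3)$. It is odd in $z$, and its coefficients are polynomial in $C$. We use this $F$ from now on.

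A subscript $0$ denotes the traceless part of a matrix. Define a linear map $R:\mathfrak g\to\mathfrak g((z))$ by
$$R\big(\gamma\otimes(\gamma\times y)\big)=z^{-1}\big(\operatorname{adj}M(\gamma)\,M(y)\big)_0=C(\gamma)\big(M(\gamma)^{-1}M(y)\big)_0. \tag{4.3}$$
This is well defined. The middle expression is quadratic in $\gamma$, linear in $y$ and zero for $y=\gamma$, so it factors through $(S^2\mathbb C^3\otimes\mathbb C^3)/S^3\mathbb C^3\cong\mathfrak g$. By (4.2),
$$R=z^{-1}+A+O(z),\qquad A(v\otimes\eta)\,u=(C_vu)\times\eta. \tag{4.4}$$
Our Lax matrix is
$$U=R\mu=\frac{w-1}{2}\big(M(\gamma)^{-1}M(\gamma')\big)_0. \tag{4.5}$$

The construction is covariant. For $g\in GL(3)$,
$$M(g\gamma)=(\det g)\,g^{-\rm T}\tilde M(\gamma)g^{-1},$$
where $\tilde M$ belongs to the data
$$\tilde C=C\circ g,\qquad \tilde z=z/\det g. \tag{4.6}$$
So the form $U\,dx$ of $g\gamma$ is conjugate by $g$ to the corresponding form of $\gamma$ for the data (4.6).

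**Proposition 4.2.** *For every $C$ there is a Lie subalgebra $\mathcal W\supset R\mathfrak g$ with $\mathfrak g((z))=\mathfrak g[[z]]\oplus\mathcal W$. There is also a series $\nu=1+O(z)$ such that*
$$\operatorname{res}_{z=0}\nu\operatorname{tr}(YY')\,dz=0\qquad(Y,Y'\in\mathcal W).$$
*The series $\nu$ and the two projections have coefficients that are real polynomials in $C$.*

*Proof.* Fix a real basis $e_i$ of $\mathfrak g$. Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, we can choose real combinations $Y_{n,i}$ of brackets of $n$ elements $Re_j$ such that
$$Y_{1,i}=Re_i,\qquad Y_{n,i}=z^{-n}e_i+O(z^{1-n}).$$
The combinations can be chosen independently of $C$. Let $\mathcal W$ be the span of the $Y_{n,i}$. It is a complement to $\mathfrak g[[z]]$, and triangular elimination shows that the projections are polynomial in $C$.

Fix $i,j$ with $\operatorname{tr}(e_ie_j)\ne0$. The equations $\operatorname{res}\nu\operatorname{tr}(Y_{n,i}Y_{1,j})\,dz=0$ for $n\geq1$ determine $\nu$ recursively, again polynomially in $C$.

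Closure of $\mathcal W$ under brackets and the residue condition are now polynomial identities in $C$. So it suffices to prove two facts for smooth complex cubics: the algebra generated by $R\mathfrak g$ meets $\mathfrak g[[z]]$ trivially, and it satisfies the residue condition for some $\nu$. By covariance we may use the Hesse form
$$C=c\,(\gamma_0^3+\gamma_1^3+\gamma_2^3-\kappa\gamma_0\gamma_1\gamma_2).$$

The map $F\mapsto\det F_\gamma$ preserves the Hesse pencil. Hence $M$ is a Moore matrix,
$$M_{ij}=\lambda_{j-i}\gamma_{-i-j},\qquad \lambda_2-\lambda_1=2,$$
with indices taken modulo 3. Its determinant is
$$(\lambda_0^3+\lambda_1^3+\lambda_2^3)\gamma_0\gamma_1\gamma_2-\lambda_0\lambda_1\lambda_2(\gamma_0^3+\gamma_1^3+\gamma_2^3).$$
Thus $\det M=zC$ says that $\lambda$ lies on the curve $\mathcal E=\{C=0\}$ and that $cz=-\lambda_0\lambda_1\lambda_2$. In particular, $z$ is a local coordinate on $\mathcal E$ at the flex $o=(0:-1:1)$.

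The last expression in (4.3) has degree zero in $\lambda$. So $R$ is meromorphic on $\mathcal E$, with poles only at the nine flexes $\lambda_0\lambda_1\lambda_2=0$.

Let $\varepsilon=e^{2\pi i/3}$. The substitutions $\lambda_n\mapsto\varepsilon^n\lambda_n$ and $\lambda_n\mapsto\lambda_{n+1}$ generate a group of nine translations of $\mathcal E$, which is transitive on the flexes. They replace $M_{ij}$ by $\varepsilon^{j-i}M_{ij}$ and by $M_{i+1,j-1}$, respectively. Hence they conjugate the values of $R$ by $\operatorname{diag}(1,\varepsilon,\varepsilon^2)$ and by a cyclic permutation matrix. Every element of the generated algebra has the same equivariance and has no other poles.

Such an element, if regular at $o$, is regular everywhere and so is constant. It then commutes with both matrices, so it is scalar and hence zero. This is the first fact.

For two elements $Y,Y'$, the function $\operatorname{tr}(YY')$ is invariant under the nine translations. Let $\nu\,dz$ be the holomorphic differential of $\mathcal E$, normalized at $o$. The nine residues of $\operatorname{tr}(YY')\,\nu\,dz$ are equal and sum to zero. This is the second fact. ∎

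For smooth cubics, the poles and equivariance identify $R$ with Belavin's $r$-matrix [2]. Formula (4.3) covers the singular cubics as well.

### 4.3 From matrices to curve variations

For a $\mathfrak g$-valued function $B$ along the curve, define a variation $X_B$ by
$$\delta\gamma=B\gamma+2\sigma\gamma,\qquad \delta p=-3\sigma p,\qquad \sigma=p\,C(\gamma,\gamma,B\gamma). \tag{4.7}$$
It is tangent to $\mathcal N$, because
$$\delta(p+Cp^2)=-3\sigma p(1+2pC)+3\sigma p+6\sigma p^2C=0 .$$

**Lemma 4.3.** *Suppose that, for some matrix function $B_1$,*
$$B'=[\mu,B_1]+[A\mu,B]+A[B,\mu]. \tag{4.8}$$
*Then $X_B$ is non-stretching and induces $\delta\mu=[B,\mu]$. Moreover, $3\omega(Y,X_B)=\oint\operatorname{tr}(B\,\delta_Y\mu)\,dx$ for every variation $Y$.*

*Proof.* Put $v=B\gamma$, $\eta=B^{\rm T}\xi$ and $c=C_\gamma\gamma$, so that $[B,\mu]=v\otimes\xi-\gamma\otimes\eta$. By (4.4) and $\operatorname{tr}B=0$,
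$$\begin{aligned}
(A\mu)B\gamma&=(C_\gamma v)\times\xi,\\
B(A\mu)\gamma&=-(B^{\rm T}c)\times\xi-c\times\eta,\\
(A[B,\mu])\gamma&=(C_\gamma v)\times\xi-c\times\eta .
\end{aligned}$$
Also $[\mu,B_1]\gamma$ is a multiple of $\gamma$. Therefore, modulo $\gamma$,
$$B'\gamma=(2C_\gamma v+B^{\rm T}c)\times\xi=-3\sigma\gamma'.$$

Next, $\xi^{\rm T}A\mu=0$, and for every vector $u$,
$$\xi^{\rm T}B(A\mu)u=\eta\cdot(C_\gamma u\times\xi)=\xi^{\rm T}(A[B,\mu])u .$$
So $\xi^{\rm T}B'$ is a multiple of $\xi^{\rm T}$, and $B'\gamma'$ lies in the span of $\gamma,\gamma'$.

Differentiating (4.7) now gives
$$\delta\gamma'=B\gamma'-\sigma\gamma'\pmod\gamma,\qquad \delta\gamma''=B\gamma''-\sigma\gamma''\pmod{\gamma,\gamma'}.$$
Hence $\delta|\gamma,\gamma',\gamma''|=\operatorname{tr}B+2\sigma-\sigma-\sigma=0$. We also get $\delta\xi=-B^{\rm T}\xi-2\sigma\xi$, and so $\delta\mu=[B,\mu]$.

Finally, substitute $\delta\gamma$ and $\delta\xi$ into (4.1). The terms containing $\sigma$ add up to $2\sigma\,\delta_Y(\xi\cdot\gamma)=0$. The remaining terms give $\operatorname{tr}(B\,\delta_Y\mu)$. ∎

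## 5 Hierarchies

### 5.1 Conserved densities

Set $z=\zeta^3$, and use the frame $\Phi=(p\gamma,\,-\zeta\gamma',\,\zeta^2\gamma'')$. By (4.4),
$$(A\mu)u=p\big(C(\gamma,\gamma',u)\gamma-C(\gamma,\gamma,u)\gamma'\big).$$
Together with $p(1+pC)=1$, this gives
$$\Phi^{-1}(U\Phi-\Phi')=\zeta^{-1}\Lambda+O(1),\qquad \Lambda=E_{21}+E_{32}+E_{13}, \tag{5.1}$$
where the $E_{ij}$ are matrix units.

We solve $\psi'+h\psi=U\psi$ in the form
$$\psi=\Phi\,\big(1+O(\zeta),\,1+O(\zeta),\,1\big)^{\rm T},\qquad h=\zeta^{-1}+\sum_{m\ge0}h_m\zeta^m .$$
At each order we meet an equation $(\Lambda-1)y-h_m(1,1,1)^{\rm T}=b$, with $b$ already known and $y_3=0$. It has a unique solution, since $1$ is a simple eigenvalue of $\Lambda$. So all coefficients are local.

The matrix $\Psi=(\psi(\zeta),\psi(\varepsilon\zeta),\psi(\varepsilon^2\zeta))$ is invertible, since $\Phi^{-1}\Psi$ is a Vandermonde matrix at $\zeta=0$. It satisfies
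$$\Psi'+\Psi\operatorname{diag}\big(h(\varepsilon^j\zeta)\big)=U\Psi. \tag{5.2}$$
The projector $\Pi=\Psi E_{11}\Psi^{-1}$ has local coefficients and obeys $\Pi'=[U,\Pi]$. The coefficients of $h$ and $\Pi$ are real when $p$ is real.

Vary (5.2), multiply by $\Psi^{-1}$ and take the first diagonal entry. This gives
$$\delta h=\operatorname{tr}(\Pi\,\delta U)-(\Psi^{-1}\delta\Psi)_{11}'. \tag{5.3}$$
For an arbitrary parametrization, (5.2) still holds once $U$ and $h$ are multiplied by the speed. Hence (5.3) also computes the variation of $\oint h\,dx$ under stretching variations.

For $m\ge-1$ not divisible by 3, define
$$H_m=\oint h_m\,dx,\qquad H_{-1}=L .$$

**Proposition 5.1.** *We have $3H_1=\oint\big(k-3C(\gamma,\gamma',\gamma')+\frac13(w')^2\big)dx$. This is the functional given by (3.4).*

*Proof.* Write $C_{ijl}=C(\gamma^{(i)},\gamma^{(j)},\gamma^{(l)})$ and $u=pC_{001}$, so that $p'/p=-3u/w$. The constant term of (5.1) is $\operatorname{diag}(u+3u/w,\,-u,\,0)$. By (4.2), the coefficient of $\zeta$ has only the entries $(1,2)$, $(2,3)$ and $(3,1)$. These are
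$$-C_{011},\qquad k+pC_{002},\qquad -2p^2(C_{000}C_{011}-C_{001}^2).$$
Second order perturbation of the eigenvalue $1$ of $\Lambda$ shows that, modulo derivatives, $3h_1$ is the sum of these three entries and $u^2(1+3/w+3/w^2)$. The last term is half the trace of the square of the traceless part of the constant term.

Now use $pC_{002}\equiv-2pC_{011}+3u^2/w$ and $p+Cp^2=1$. We obtain
$$3h_1\equiv k-3C_{011}+12C_{001}^2/w^2 .$$
Since $w'=6C_{001}/w$, this is the stated density. ∎

### 5.2 Hamiltonian structure at the curve level

For the same values of $m$, put
$$\Theta_m=\nu^{-1}\sum_{j=0}^2(\varepsilon^j\zeta)^{-m-3}\,\Pi(\varepsilon^j\zeta).$$
This is a traceless Laurent series in $z$. The $\Theta_m$ commute with one another and satisfy $\Theta_m'=[U,\Theta_m]$. By Proposition 4.2 we can split
$$\Theta_m=\Theta_m^+-V_m,\qquad \Theta_m^+\in\mathfrak g[[z]],\quad V_m\in\mathcal W .$$
Let $B_m=\Theta_m^+|_{z=0}$. Let $X_m=X_{B_m}$ be the field (4.7), and let $\delta_m$ be the variation along it.

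**Theorem 5.2.** *The fields $X_m$ are local and non-stretching, and the following hold.*

1. *$X_m$ is Hamiltonian for $H_m$. In particular, $X_{-1}$ is (1.2) up to a constant multiple of $\gamma'$.*
2. *The flow of $X_m$ satisfies $U_t-V_m'+[U,V_m]=0$ and conserves every $H_n$.*
3. *The fields $X_m$ commute pairwise.*
4. *The differentials $dH_m$ are linearly independent over the constants.*

*Proof.* Since $\Theta_m'=[U,\Theta_m]$,
$$(\Theta_m^+)'-[U,\Theta_m^+]=V_m'-[U,V_m].$$
The right-hand side lies in $\mathcal W$. The left-hand side has at most a simple pole, with residue $[B_m,\mu]$. So both sides equal $R[B_m,\mu]$. The constant term of this identity is (4.8). Lemma 4.3 now shows that $X_m$ is non-stretching and that
$$\delta_mU=V_m'-[U,V_m]. \tag{5.4}$$
By (5.3), $\delta_mh\equiv(\operatorname{tr}\Pi V_m)'\equiv0$. This proves 2.

For any variation $Y$ we have $\delta_YU=R\,\delta_Y\mu\in\mathcal W$. Using (5.3), then the residue condition, then Lemma 4.3, we find
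$$\begin{aligned}
3\,dH_m[Y]&=\oint\operatorname{res}\nu\operatorname{tr}(\Theta_m\,\delta_YU)\,dz\,dx
=\oint\operatorname{res}\nu\operatorname{tr}(\Theta_m^+\,\delta_YU)\,dz\,dx\\
&=\oint\operatorname{tr}(B_m\,\delta_Y\mu)\,dx=3\omega(Y,X_m).
\end{aligned}$$
This proves 1.

For 3, put $\Xi=\delta_m\Pi-[V_m,\Pi]$. By (5.4), $\Xi'=[U,\Xi]$. Each off-diagonal entry $f$ of $\Psi^{-1}\Xi\Psi$ therefore satisfies
$$f'=\big(h(\varepsilon^i\zeta)-h(\varepsilon^j\zeta)\big)f,\qquad i\ne j .$$
The factor has a pole in $\zeta$, so comparing lowest powers gives $f=0$. The diagonal entries vanish because $\Xi=\Pi\Xi+\Xi\Pi$. Thus $\Xi=0$ and $\delta_m\Theta_n=[V_m,\Theta_n]$.

Project this identity, and $[\Theta_m,\Theta_n]=0$, onto $\mathcal W$. The result is
$$\delta_mV_n-\delta_nV_m=[V_m,V_n].$$
With (5.4) and the Jacobi identity, this gives $[\delta_m,\delta_n]U=0$. So the commutator $\delta$ of the two fields fixes $\mu$, and hence $\delta\gamma=f\gamma$ for some function $f$. It is non-stretching, so $f=0$. Then $\delta\mu=0$ gives $\delta p=0$.

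For 4, first let $C=0$ and $p=1$. If a row vector satisfies $\chi'=-\chi U$, then $y=\chi\gamma$ satisfies
$$y'''-ky'-\tau y=-y/z .$$
This is the Lax operator of [6]. So the $H_m$ are nonzero multiples of the standard Boussinesq integrals, none of which has zero differential [8, 9].

Now let $C\neq0$, and suppose that $\sum_{m\le n}c_m\,dH_m=0$ with $c_n\ne0$. This is an algebraic identity. The complex threefold $\mathcal N$ is irreducible, since $1+4C$ is not a square. So the identity holds on the branch where $p\to1$ as $\gamma\to0$. By (4.6),
$$H_m^C(b\gamma)=b^{-m}H_m^{b^3C}(\gamma).$$
Multiplying the relation by $b^n$ and letting $b\to0$ gives $dH_n^0=0$, a contradiction. The same argument applies when $C=0$. ∎

For $C=0$, the $X_m$ and the fields of [6] are homogeneous and Hamiltonian for the same functionals. They therefore agree up to constant factors.

### 5.3 Reversing the sign of the weight

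Assume that $C\ne0$, and let $\iota$ be the involution $(\gamma,w)\mapsto(\gamma,-w)$. It is defined for $w\neq\pm1$, and $\iota^*\omega=-\omega$.

**Proposition 5.3.** *We have $\iota^*H_m=(-1)^{m+1}H_m$. Moreover, $\iota_*X_m=(-1)^mX_m+c_m\gamma'$ for a constant $c_m$, which is zero for even $m$.*

*Proof.* Write $M=M(\gamma)$, $C'=\frac{d}{dx}C(\gamma)$ and $s=(w-1)/2$. By (4.5), the vector $\phi=M\psi$ satisfies
$$\phi'+\Big(h-\frac{C'}{3C}\Big)\phi=(1+s)\,(M'M^{-1})_0\,\phi .$$
Let $\tilde U$ be obtained from $U$ by replacing $(z,w)$ with $(-z,-w)$. This replaces $M$ by $-M^{\rm T}$ and $s$ by $-1-s$. So the right-hand side above is $-\tilde U^{\rm T}\phi$.

Let $\tilde\psi_j$ be the three formal eigenvectors of $\tilde U$, with exponents $\tilde h_j=\iota^*h(-\varepsilon^j\zeta)$. The pairings $f_j=\phi\cdot\tilde\psi_j$ satisfy
$$f_j'=-\Big(h+\tilde h_j-\frac{C'}{3C}\Big)f_j .$$
For $j\ne0$ the factor has a pole, so $f_j=0$. Hence $f_0\neq0$.

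In the series $f_0'/f_0$, the coefficient of each positive power of $\zeta$ is the derivative of a rational local function. Therefore $h_m+(-1)^m\iota^*h_m\equiv0$ for $m\geq1$, wherever these functions are defined. The identity of differentials extends by continuity. The case $m=-1$ is immediate.

It follows that $X_m$ and $(-1)^m\iota_*X_m$ are non-stretching Hamiltonian fields for the same functional. So they differ by a constant multiple of $\gamma'$. For even $m$, applying $\iota_*$ twice gives $2c_m=0$. ∎

*Proof of Theorem 1.1(b).* If $a>0$, everything in Theorem 5.2 is real. If $a<0$, complex conjugation acts as $\iota$. By Proposition 5.3, each $H_m$ is then real or imaginary modulo derivatives. Likewise each $X_m$ is real or imaginary after a constant multiple of $\gamma'$ is added. Adding this multiple preserves the Hamiltonian property and commutativity, and changes $V_m$ by a constant multiple of $U$. We then multiply by suitable powers of $i$.

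Proposition 5.1 identifies the second functional. When the cubic is smooth, the proof of Proposition 4.2 shows that $U$ and $V_m$ are meromorphic on $\mathcal E$. ∎

### 5.4 Curves on a cubic surface and the Sawada–Kotera hierarchy

The fixed set of $\iota$ is the surface
$$\Sigma=\{C(\gamma)=-\tfrac14\},$$
on which $w=0$ and $p=2$. The fields $X_m$ are regular there. The following theorem proves Theorem 1.1(c).

**Theorem 5.4.** *For $m=2,4,8,10,\dots$, the field $X_m$ is tangent to the space of starlike curves on $\Sigma$. The restricted fields commute, and they are linearly independent modulo multiples of $\gamma'$.*

*Proof.* For even $m$, Proposition 5.3 shows that $\delta_mw$ is odd under $\iota$. So it vanishes along curves on which $w$ is identically zero. This gives tangency, and commutativity is inherited.

For independence, consider the $\gamma''$-coefficient $n_m$ of $X_m$. The residue condition gives
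$$n_m=p^{-1}\operatorname{tr}(B_m\mu)=3p^{-1}[\zeta^m]\operatorname{tr}(\Pi U), \tag{5.5}$$
where $[\zeta^m]$ extracts a coefficient. By (4.6),
$$n_m^C(g\gamma)=(\det g)^{-(m+1)/3}\,n_m^{C\circ g}(\gamma).$$

Choose unimodular coordinates in which a given point of $\Sigma$ is the first basis vector, and take $g=\operatorname{diag}(1,b,b)$. As $b\to0$, the cubic $C\circ g$ tends to $-l^3/4$, where $l$ is the first coordinate. By radial projection, each compact starlike arc in the plane $l=1$ is a limit of starlike arcs on the rescaled surfaces. A linear relation among the $n_m$ would therefore force its highest term to vanish for $C=-l^3/4$. We show that this cannot happen.

For this cubic, (4.2) gives $R=z^{-1}+A$ exactly. On the plane $l=1$ we have $\tau=0$ and
$$U=2z^{-1}\gamma\otimes(\gamma\times\gamma')+\tfrac12\gamma'\otimes l .$$
Let $y_\pm=e^{\pm x/\zeta}(1+\eta_\pm)$, with $\eta_\pm=O(\zeta)$, be formal solutions of
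$$y_\pm'''-ky_\pm'=\pm y_\pm/z. \tag{5.6}$$
Then $\psi'=U\psi$ and $\chi'=-\chi U$ are solved by
$$\psi=2z^{-1}y_+\gamma-y_+''\gamma'+y_+'\gamma'',\qquad (\chi\gamma,\chi\gamma',\chi\gamma'')=(y_-,2y_-',2y_-'').$$
Since $\Pi=\psi\chi/(\chi\psi)$,
$$\operatorname{tr}(\Pi U)=\frac{(y_+y_-)'}{y_+y_-+z(y_+'y_-''-y_+''y_-')}.$$

Write $D=d/dx$. To first order in $k$, equation (5.6) gives
$$\eta_\pm'=\pm\zeta\,(3\pm3\zeta D+\zeta^2D^2)^{-1}k .$$
The denominator above equals 3 at $k=0$. So the part of $\operatorname{tr}(\Pi U)$ that is linear in $k$ is
$$-2\zeta^2\,(3+\zeta^2D^2)\,(27+\zeta^6D^6)^{-1}k' .$$
Its coefficient of $\zeta^m$ is a nonzero multiple of $k^{(m-1)}$ for every $m$ congruent to 2 or 4 modulo 6. By (5.5), $n_m\neq0$. ∎

**Remark 5.5.** When $C$ is a cube, $\Sigma$ is an equiaffine plane and (5.6) is the Sawada–Kotera spectral problem. The first restricted flow has $n_2=-\frac13k'$. Up to a time scale it is the equiaffine Sawada–Kotera flow of Chou and Qu [7]. Theorem 5.4 deforms this hierarchy to curves on every surface $C=-\frac14$.

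**Remark 5.6.** The necessity in Theorem 1.1(a) concerns conserved functionals of the form stated there. We have not excluded weights whose first additional conservation law has a different form, and we make no claim about a hierarchy when $a=0$. As in [6], the flows are treated as evolutionary vector fields, and the Cauchy problem is not addressed.
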